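# Any number of sequential Voronoi diagram calculations in a single gel

Claude

*Autonomous unpublished manuscript*

De Lacy Costello, Jahan and Adamatzky [2012] found pairs of metal salts that write two permanent Voronoi diagrams, one after the other, into the same gel. They left open whether longer sequences are possible. This paper proves that, under mass-action kinetics and Fickian diffusion, any number of diagrams can be written to any prescribed accuracy, in two or three dimensions. The gel is never washed or heated, and nothing is added except the input drops. Two schemes are given. The first uses precipitation alone, with the excess of each reagent serving as the substrate for the next. It works for arbitrary diffusion coefficients and rate constants, but needs rapidly growing doses. The second uses three fixed reactions and the same dose in every round. It locates every diagram to within $O(\varepsilon\ln(1/\varepsilon))$, where $\varepsilon$ is the thickness of a reaction front, with no loss of accuracy from round to round. The analysis also gives the observed proportionality between bisector width and site separation. The results are theorems about reaction–diffusion models. No experiments or simulations are reported.

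## 1. Introduction

The Voronoi diagram of a finite set of sites consists of the points that have more than one nearest site. A precipitating chemical processor draws it when drops of a reagent are placed on a gel loaded with a substrate. The fronts leave a solid behind them, and pale bisectors remain where they meet [Tolmachiev & Adamatzky, 1996]. Experimental systems and theoretical models are discussed in [de Lacy Costello *et al.*, 2004].

There are several ways to obtain more than one diagram. A gel holding two substrates gives three related diagrams in a single run [de Lacy Costello & Adamatzky, 2003]. A crystallising processor can be reused, but only after its output is erased [Adamatzky, 2009]. Excitable media recover by themselves, but keep no record of where their waves collided.

The closest work is [de Lacy Costello *et al.*, 2012], where fifteen combinations of two metal ions and a gel gave two permanent diagrams in succession. The bisectors were attributed to competition for the substrate. A later review [de Lacy Costello, 2014] speaks of two or more sequential diagrams, and the example it shows has two. Abe *et al.* [2021] drew superimposed and cascaded lines in a hydrogel, using a separate orthogonal DNA pair for each line. I know of no earlier proof that a fixed set of reactions can write arbitrarily many independent, permanent Voronoi diagrams.

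This paper gives two such proofs. Several ingredients are borrowed:

- The model $A+B\to P$ is standard for reaction fronts [Gálfi & Rácz, 1988].
- The second scheme is the closed-vessel autocatalator [Merkin *et al.*, 1986] with an insoluble by-product added. Its explicit front is familiar from the iodate–arsenous acid reaction [Hanna *et al.*, 1982].
- Short-time diffusion measures squared distance [Varadhan, 1967], and the Laplacian of a distance function detects its skeleton [Siddiqi *et al.*, 2002].
- Integration in time is a classical device for Stefan problems [Duvaut, 1973], as is comparison with perturbed travelling fronts for reaction–diffusion equations [Fife & McLeod, 1977].

## 2. Model

### 2.1. *Inputs and outputs*

The gel is a bounded convex domain $\Omega\subset\mathbb R^d$, $d\ge2$, with a smooth wall through which there is no flux. Solids do not move, dissolve or hinder diffusion.

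Fix a drop radius $r$ and a length $L\ge r$. A finite site set $S$ is *admissible* if the balls $B(p,r)$, $p\in S$, lie in $\Omega$, the sites are at least $4r$ apart, and every point of $\Omega$ is within $L$ of a site. Any finite collection of site sets is admissible for suitable $r$ and $L$. Write $Z$ for the union of the balls, $V$ for the Voronoi diagram, and

$$\rho(x)=\operatorname{dist}(x,Z)=\max\{\operatorname{dist}(x,S)-r,\,0\}.$$

Round $j=1,\dots,K$ has an arbitrary admissible input $S_j$, with drops $Z_j$ and diagram $V_j$.

The output is scanned at resolution $h\le r/2$. Fix a smooth radial function $\varphi$ of integral 1, positive in the open unit ball and zero outside. Put $\varphi_h(x)=h^{-d}\varphi(x/h)$. The scan of $f$ is $\langle f\rangle=\varphi_h*f$. A point is *readable* if it is further than $h$ from the wall and from the rims $\partial Z$.

A deposit $\Pi$ *records* $V$ if there is a threshold such that, at readable points,

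- $\langle\Pi\rangle$ is below the threshold wherever $\operatorname{dist}(x,V)\le h/2$, and
- $\langle\Pi\rangle$ is above it wherever $\operatorname{dist}(x,V)\ge h$.

Thus no bisector is missing and none is spurious.

### 2.2. *Formation of sequential diagrams by a precipitation relay*

Take finitely many dissolved species $X$, with diffusion coefficients $D_X>0$. Distinct species react by $X+X'\to P_{XX'}$ with rate constants $k_{XX'}\ge0$:

$$\partial_t[X]=D_X\Delta[X]-\sum_{X'\ne X}k_{XX'}[X][X'],\qquad \partial_tP_{XX'}=k_{XX'}[X][X'].\tag{1}$$

Choose a sequence $X_0,\dots,X_K$ in which consecutive species react. Repetitions and cross reactions are allowed, so two species used alternately suffice.

The gel starts with $X_0$ at a uniform concentration $\beta_0>0$. Round $j$ adds $X_j$ at concentration $e^\Lambda\beta_{j-1}$ on $Z_j$, where $\Lambda$ is a dose parameter and

$$\beta_j=\beta_{j-1}\left(e^\Lambda|Z_j|/|\Omega|-1\right).$$

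The gel is then left to stand.

### 2.3. *Formation of sequential diagrams in a self-recharging gel*

A precursor $Y$ slowly releases the substrate $B$. The reagent $A$ is autocatalytic and decays to inert waste:

$$Y\to B,\qquad 2A+B\to3A+P,\qquad A\to W.$$

Let $A$ and $B$ have the same diffusion coefficient $D$, and let the middle reaction have rate constant $k$. Measure concentration in units of the initial substrate concentration $b_0$, and time in units of $2/(kb_0^2)$. With $\varepsilon^2=2D/(kb_0^2)$,

$$a_t=\varepsilon^2\Delta a+2a^2b-\mu a,\qquad b_t=\varepsilon^2\Delta b-2a^2b+\sigma(t),\qquad P_t=2a^2b.\tag{2}$$

Initially $a=P=0$, $b=1$ and $[Y]=K$. The release rate is then $\sigma=\gamma Ke^{-\gamma t}$, where $\gamma$ is the rate constant of the first reaction.

Round $j$ starts at the time $t_j$ given by $\int_0^{t_j}\sigma\,dt=j-1$, so that $t_{K+1}=\infty$. At $t_j$ the drops raise $a$ by 1 on $Z_j$.

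## 3. Results and Discussion

For $i=1,2$ define

$$J_i(x)=\int_V\varphi_h(x-y)\,i\rho(y)^{i-1}\frac{|p-q|}{|y-p|}\,dA(y).$$

Here $p,q$ are the two sites nearest to $y$, and $dA$ is $(d-1)$-dimensional measure. A superscript $j$ indicates the round.

**Theorem 1 (relay).** *There is a constant $C_1$, independent of $K$ and the inputs, with the following property. Let $\Lambda\ge C_1$ and $C_1\ln\Lambda/\Lambda\le h\le1/C_1$. If every round of (1) is left long enough, the deposit $\Pi_j$ of $P_{X_{j-1}X_j}$ formed in round $j$ satisfies*

$$\frac{\langle\Pi_j\rangle}{\beta_{j-1}}=1-\frac{D_{X_{j-1}}}{4D_{X_j}\Lambda}J_2^j+O\!\left(\frac1\Lambda+\frac{\ln\Lambda}{\Lambda^2h^2}\right)\tag{3}$$

*at readable points, and records $V_j$. If the pairs $\{X_{j-1},X_j\}$ are distinct, the same holds for the total final deposit of each of these $K$ solids.*

The constants depend only on $\Omega,r,L,\varphi,\beta_0$, upper and lower bounds for the diffusion coefficients, and a lower bound for the rate constants of consecutive pairs. The waiting times may depend on all the data.

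**Theorem 2 (self-recharging gel).** *There is a constant $C_2$, depending only on $d,r,L,\varphi$, with the following property. Let $\varepsilon\le1/C_2$, $0<\mu\le\varepsilon^3$ and $0<\gamma K\le\mu^3$. Then $a+b\le3$ at all times, and:*

*(i) If $C_2\varepsilon\ln(1/\varepsilon)\le h\le1/C_2$, every layer $\Pi_j=P(t_{j+1})-P(t_j)$ records $V_j$. At readable points*

$$\langle\Pi_j\rangle=1-\varepsilon J_1^j+O\!\left(\varepsilon+\frac{\varepsilon^2\ln(1/\varepsilon)}{h^2}\right).\tag{4}$$

*(ii) If $C_2K\varepsilon\ln(1/\varepsilon)\le h\le1/(C_2K)$, the single final picture $P(\infty)$ records $V_1\cup\dots\cup V_K$ on the points readable for all rounds.*

The constant in (4) also depends only on $d,r,L,\varphi$. It is therefore independent of the round, the size of the dish and the number of sites. Part (i) recovers each diagram as the difference of two scans. Part (ii) extends the two interpenetrating diagrams seen experimentally to $K$ of them.

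Below, $c$ and $C$ are positive constants with the dependence stated for the theorem concerned.

### 3.1. *Bisector formation by substrate competition*

Suppose that $b_t=D_B\Delta b-Q+\sigma$ and $P_t=Q$, for any reaction rate $Q$. Integration in time gives

$$P(T)-P(0)=b(0)-b(T)+\int_0^T\!\sigma\,dt+D_B\Delta\tau,\qquad \tau=\int_0^T\! b\,dt.\tag{5}$$

If a front takes $b$ from 1 to 0, then $\tau$ is essentially its arrival time. It is enough to estimate $\tau$, because at readable points

$$|\langle\Delta f\rangle|\le Ch^{-2}\|f\|_\infty,\qquad |\langle\Delta f\rangle|\le Ch^{-d-2}\|f\|_1,\qquad |\langle f\rangle|\le Ch^{-d}\|f\|_1.\tag{6}$$

**Lemma 1.** *At a readable point $x$, $\langle\Delta(\rho^i)\rangle=-J_i+O(1)$. Moreover $J_i\ge0$, with $J_i=0$ if $\operatorname{dist}(x,V)\ge h$ and $J_i\ge c_0/h$ if $\operatorname{dist}(x,V)\le h/2$. The constants, including $c_0>0$, depend only on $d,r,L,\varphi$.*

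*Proof.* If $B(x,h)$ is inside a drop, the claims are immediate. Otherwise it misses every drop. In the cell of $p$ we then have $\rho=|y-p|-r$, so $\Delta(\rho^i)$ is bounded there. On the face between $p$ and $q$, the outward normal derivative of $\rho$ from either side is $|p-q|/(2|y-p|)$. Green's formula, summed over the cells, gives the first claim.

Of the remaining claims, only the lower bound needs proof. Take $y\in V$ with $|y-x|\le h/2$ and nearest sites $p,q$. Put $s=h/(8L)$. The cell of $p$ is convex and contains both $y$ and $B(p,r)$. It therefore contains $B(y+s(p-y),sr)$, and the same holds for $q$.

These two balls lie in $B(x,3h/4)$ and are translates of each other. Every segment joining corresponding points crosses $V$. Projection along $q-p$ shows that $V\cap B(x,3h/4)$ has measure at least $ch^{d-1}$. On that set $\varphi_h(x-\cdot)\ge ch^{-d}$, $\rho\ge r$, and the fraction in $J_i$ is at least $4r/L$. ∎

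Since $\Omega$ is convex, a function that increases with distance from a point of $\Omega$ has nonnegative outward derivative at the wall. A decreasing one has nonpositive derivative. This supplies the boundary condition for every comparison below. In particular, a no-flux solution of the heat equation with nonnegative data is at least the free-space solution with the same data.

**Lemma 2.** *Let $v,\omega>0$. Suppose that $f\le1$ solves $f_t=D\Delta f$, with no flux at the wall, in the truncated cone*

$$y\in\Omega,\qquad 0\le t\le t',\qquad |y-x|\le v(t'+\omega-t),$$

*and vanishes on its base $t=0$. Then $f(x,t')\le C_de^{-v^2\omega/(4D)}$.*

*Proof.* Put $\alpha=v/(2D)$, and let $\Phi(y)$ be the mean of $e^{\alpha\xi\cdot(y-x)}$ over unit vectors $\xi$. Then $\Delta\Phi=\alpha^2\Phi$, $\Phi(x)=1$, and $\Phi$ increases with $|y-x|$. The directions within $60^\circ$ of $y-x$ give $C_d\Phi\ge e^{\alpha|y-x|/2}$.

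The function $C_d\Phi(y)e^{-D\alpha^2(t'+\omega-t)}$ thus solves the heat equation and is at least 1 on the side of the cone. It bounds $f$ by the maximum principle. ∎

### 3.2. *The relay: proof of Theorem 1*

First consider an ideal round, which starts with uniform $X_{j-1}$ at concentration $\beta_{j-1}$ and nothing else dissolved. Put $a=[X_j]/\beta_{j-1}$ and $b=[X_{j-1}]/\beta_{j-1}$. Then

$$a_t=D_A\Delta a-Q,\quad b_t=D_B\Delta b-Q,\quad Q=kab,\quad a(0)=e^\Lambda\mathbf 1_Z,\quad b(0)=1,$$

where $k=k_{X_{j-1}X_j}\beta_{j-1}$. Since $|Z|/|\Omega|\ge(r/L)^d$, the $\beta_j$ increase when $\Lambda$ is large. Hence $k\ge c$. No upper bound on $k$ will be used, and this makes the estimates uniform in $j$.

Let $w$ solve $w_t=D_A\Delta w$ with $w(0)=a(0)$. Then $0\le a\le w$, $0\le b\le1$ and $\iint Q\le|\Omega|$. Fix a constant $\nu$ such that $\nu-d$ and $\nu D_A/D_B$ are both at least $d+3$. Set

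$$t_*(x)=\frac{\rho(x)^2}{4D_A\Lambda},\qquad T=\frac{L^2}{2D_A\Lambda},\qquad \omega=\frac{2\nu T\ln\Lambda}{\Lambda}.$$

Then $t_*\le T/2$. Take $\Lambda$ large, so that in particular $\omega\le T/4$.

**Step 1: little substrate survives behind the front.** Let $t_*(x)+\omega\le t\le T$. The nearest drop contains a ball of radius $1/\Lambda$ lying within $\rho+2/\Lambda$ of $x$. Also

$$\frac{(\rho+2/\Lambda)^2}{4D_A\Lambda}\le t_*+\frac{C}{\Lambda^2}\le t-\frac\omega2.$$

Comparison with the free-space solution gives

$$w(x,t)\ge c\Lambda^{-d}e^{\Lambda}e^{-\Lambda(1-\omega/(2T))}=c\Lambda^{\nu-d}.$$

Now $bw\le Q/k+(w-a)$, and $\int_\Omega(w-a)\le\iint Q\le|\Omega|$ at each time. Thus $\int_0^T\!\int_\Omega bw\le C$, and

$$\iint_{t_*+\omega\le t\le T}b\le C\Lambda^{-d-3}.\tag{7}$$

**Step 2: little reaction occurs ahead of the front.** Put

$$\psi=(t+\omega/2)^{-d/2}\exp\frac{\rho^2}{4D_A(t+\omega/2)}.$$

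Within each cell, $\rho^2$ has a Lipschitz gradient, $|\nabla(\rho^2)|^2=4\rho^2$ and $\Delta(\rho^2)\le2d$. Hence $\psi_t+D_A\Delta\psi\le0$ there.

The intersection of a cell with $\Omega$ is convex and contains its site, so $\psi$ has nonnegative outward derivative on its boundary. Integration by parts, cell by cell, gives $\frac{d}{dt}\int\psi a\le-\int\psi Q$. Therefore

$$\iint\psi Q\le e^\Lambda|Z|(\omega/2)^{-d/2}\le Ce^\Lambda\Lambda^d.$$

On $F=\{0\le t\le t_*-\omega\}$, the exponent in $\psi$ is at least $\Lambda t_*/(t_*-\omega/2)\ge\Lambda+\nu\ln\Lambda$. The prefactor is at least $c$. So

$$\iint_FQ\le C\Lambda^{-d-3}.\tag{8}$$

**Step 3: the substrate ahead is almost intact.** Write $1-b=u_1+u_2$. Here $u_1,u_2\ge0$ solve the heat equation with coefficient $D_B$, zero initial data, and sources $Q\mathbf 1_F$ and $Q(1-\mathbf 1_F)$ respectively. By (8), $\|u_1(t)\|_1\le C\Lambda^{-d-3}$.

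The function $t_*$ has Lipschitz constant at most $T/L$. If $t'\le t_*(x)-2\omega$, the cone of Lemma 2 with $v=L/T$ therefore lies in $F$, where $u_2$ has no source. Since $u_2\le1$,

$$u_2(x,t')\le C\exp\left(-\frac{L^2\omega}{4D_BT^2}\right)=C\Lambda^{-\nu D_A/D_B}\le C\Lambda^{-d-3}.$$

**Step 4: the deposit.** At each point, Steps 1 and 3 cover all of $[0,T]$ except an interval of length at most $3\omega$. Thus

$$\tau=t_*+f_1+f_2,\qquad \|f_1\|_\infty\le3\omega,\qquad \|f_2\|_1\le C\Lambda^{-d-3}.$$

The mass of $b$ decreases in time, so (7) on $[3T/4,T]$ gives $\|b(T)\|_1\le C\Lambda^{-d-2}$. This also bounds the mass deposited after $T$. Since $h\ge1/\Lambda$, equations (5) and (6) and Lemma 1 yield (3) for the final deposit of the ideal round.

**Step 5: joining the rounds.** Measure distances between dissolved states by the sum of their $L^1$ distances. Let $E_j$ be the state with uniform $X_j$ at concentration $\beta_j$ and nothing else dissolved. Three facts are needed.

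First, an ideal round converges to $E_j$. After time $t$, each of $a,b$ differs from a solution of the heat equation by at most $\int_t^\infty\!\int Q$ in $L^1$. Both therefore converge to constants. The product of these constants is zero because $\iint Q<\infty$, and their difference is the conserved mean $\beta_j/\beta_{j-1}>0$.

Second, every concentration in (1) is at most $\beta_0$ plus the sum of the doses, whatever the waiting times. By Gronwall's inequality, the states and deposits on a fixed time interval depend continuously in $L^1$ on the starting state.

Third, a state within $\eta$ of $E_j$ stays within $3\eta$ until new drops are added, and forms at most $\eta$ of further solid. This is because every reaction consumes a species other than $X_j$, and those species have total mass at most $\eta$.

Consequently, for each $\eta>0$ there are a duration $s_j$ and a tolerance $\eta'>0$ with the following property. A round that starts within $\eta'$ of $E_{j-1}$ and lasts at least $s_j$ ends within $\eta$ of $E_j$. All its deposits are also within $\eta$ of their ideal final values, which are zero for the other solids.

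Choose these tolerances backwards from $j=K$, keeping each below $\beta_0\Lambda^{-d-1}/K$. The first round starts exactly at $E_0$. By (6), all deviations together change any normalised scan by $O(1/\Lambda)$. This proves (3), both for the layers and for the final deposits of distinct solids.

Finally, the error in (3), divided by $1/(\Lambda h)$, is $O(h+\ln\Lambda/(\Lambda h))$. For large $C_1$, Lemma 1 shows that $1-c_0D_B/(8D_A\Lambda h)$ is a valid normalised threshold. ∎

### 3.3. *The self-recharging gel: proof of Theorem 2*

Call the gel *ready* if $0\le a\le\mu^{3/2}$ and $|b-1|\le\mu$ everywhere. It is ready initially. We show that a round started in any ready gel satisfies (4) and leaves the gel ready. Errors therefore do not accumulate.

Restart the clock at the beginning of the round, and take $\varepsilon$ small. Put

$$\lambda=\ln\frac1\varepsilon,\quad \ell=\ln\frac1\mu,\quad T=\frac{2L}{\varepsilon},\quad T_1=T+\frac1{2\mu},\quad T_2=T+\frac{2\ell}{\mu}.$$

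Since $\sigma\le\mu^3$, the round lasts at least $\mu^{-3}>T_2$. The sum $s=a+b$ satisfies

$$s_t=\varepsilon^2\Delta s-\mu a+\sigma,\tag{9}$$

so $s\le2+2\mu+\mu^3T_2\le3$ on $[0,T_2]$.

Let $w$ solve $w_t=\varepsilon^2\Delta w$ with $w(0)=\mathbf 1_Z$, and put $g=s-1$. By (9), $|g-w|\le C\varepsilon^2$ on $[0,T]$. The variable $u=1-b\le1$ obeys

$$u_t-\varepsilon^2\Delta u=2(u+g)^2(1-u)-\sigma,\qquad |u(0)|\le\varepsilon^3.\tag{10}$$

With $g$ regarded as a given function, this scalar equation has a comparison principle. The barriers are built from

$$U(z)=\frac1{1+e^{-z}},\qquad \theta(t)=\varepsilon^{3/2}(1+\varepsilon t).$$

Note that $U'=U(1-U)$, $U''=(1-2U)U'$ and $\theta'=\varepsilon^{5/2}$. On $[0,T]$, $\varepsilon^{3/2}\le\theta\le C\varepsilon^{3/2}$.

**Step 1: the front is not late.** Fix a site $p$. Choose a smooth convex $\chi$ with $\chi=0$ on $[0,r-4\varepsilon]$, $\chi'=1$ on $[r,\infty)$ and $\chi''\le1/(3\varepsilon)$. Put $m(y)=\chi(|y-p|)$ and

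$$\underline u=U(z)-\theta,\qquad z=(1-d\varepsilon/r)t-2\lambda-m/\varepsilon.$$

Initially $\underline u\le\varepsilon^2-\varepsilon^{3/2}<u$. Direct calculation gives

$$\underline u_t-\varepsilon^2\Delta\underline u=U'\left[1-d\varepsilon/r-(1-2U)|\nabla m|^2+\varepsilon\Delta m\right]-\varepsilon^{5/2},$$

$$2(\underline u+g)^2(1-\underline u)\ge2(U+g-\theta)^2(1-U)\ge U'\,[2U+4(g-\theta)].$$

Since $\sigma\le\varepsilon^{5/2}$, the function $\underline u$ is a subsolution of (10) provided that

$$(1-2U)(1-|\nabla m|^2)+\varepsilon\Delta m-d\varepsilon/r\le4(g-\theta).$$

Outside $B(p,r)$, the left side is at most $-\varepsilon/r$ and the right side is at least $-8\theta$, so the inequality holds.

Inside $B(p,r)$, the left side is at most $4/3+O(\varepsilon)$. The diffusion length $\varepsilon\sqrt T$ tends to zero with $\varepsilon$, so free-space comparison gives $w\ge1/2-o(1)$ on the drop throughout $[0,T]$. The right side is thus at least $2-o(1)$, and the inequality holds again.

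Hence $b\le e^{-z}+\theta$. When $p$ is nearest to $x$, we have $m(x)\le\rho(x)+4\varepsilon$, and so

$$b(x,t)\le C\varepsilon^{3/2}\qquad\text{for }\rho(x)/\varepsilon+5\lambda\le t\le T.\tag{11}$$

**Step 2: the front is not early.** We show that

$$b(x,t)\ge1-C\varepsilon^{3/2}\qquad\text{for }0\le t\le\rho(x)/\varepsilon-C\lambda.\tag{12}$$

We may assume $\rho(x)>20\varepsilon\lambda$. One spherical barrier closing in on $x$ will control the fronts from all the sites at once. Let

$$R(0)=\rho(x)-12\varepsilon\lambda,\qquad R'=-\varepsilon\left(1+\varepsilon+\frac{2(d+1)\varepsilon}{R}\right),$$

up to the time $t'$ at which $R=8\varepsilon\lambda$. Then $t'\le T$. Using $(1+\xi)^{-1}\ge1-\xi$,

$$t'\ge\int_{8\varepsilon\lambda}^{R(0)}\left(\frac1\varepsilon-1-\frac{2(d+1)}R\right)dR\ge\frac{\rho(x)}\varepsilon-C\lambda.$$

Now put $m(y)=(|y-x|^2+\varepsilon^2)^{1/2}$ and

$$\bar u=U(z)+\theta,\qquad z=(m-R)/\varepsilon.$$

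Initially $\bar u>u$. Since $u\le1$, a first contact can occur only where $\bar u\le1$. It suffices to show that $\bar u$ is a strict supersolution at such points.

There $e^{-z}\ge1-U\ge\theta$, so $z\le2\lambda$. Consequently

$$\rho(y)\ge\rho(x)-R(t)-2\varepsilon\lambda\ge\varepsilon(t+10\lambda).$$

Lemma 2, with $D=\varepsilon^2$, $v=\varepsilon$ and $\omega=8\lambda$, gives $w(y,t)\le C\varepsilon^2$. Thus $|g|\le\theta$, and

$$2(\bar u+g)^2(1-\bar u)\le2(U+2\theta)^2(1-U)\le U'(2U+8\theta)+8\theta^2.$$

On the other hand, $|\nabla m|^2=1-\varepsilon^2/m^2$, $\Delta m\le d/m$ and $m\ge\varepsilon$. These give

$$\bar u_t-\varepsilon^2\Delta\bar u\ge U'(2U+\varepsilon)+\varepsilon^{5/2}+(d+1)\varepsilon U'\left(\frac2R-\frac1m\right).$$

The last term is nonnegative if $m\ge R/2$. Otherwise $z\le-4\lambda$, so $U'\le\varepsilon^4$ and the term is at least $-(d+1)\varepsilon^4$. For small $\varepsilon$ we have $\varepsilon\ge8\theta$ and $\varepsilon^{5/2}>8\theta^2+(d+1)\varepsilon^4$. This is the required strict inequality.

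Hence $u\le\bar u$ up to time $t'$. At $y=x$ we have $z\le1-8\lambda$, and (12) follows.

Also $0\le b\le1+C\varepsilon^3$ on $[0,T]$. Together with (11) and (12), this gives

$$\tau=\rho/\varepsilon+O(\lambda)\quad\text{uniformly in }\Omega.\tag{13}$$

**Step 3: the gel recovers.** At time $T$, (11) gives $b\le C\varepsilon^{3/2}$ and $a=1+g-b\ge1/2$. Since $a_t\ge\varepsilon^2\Delta a-\mu a$, we have $a\ge1/4$ on $[T,T_1]$. On that interval $b_t\le\varepsilon^2\Delta b-b/8+\mu^3$, whence

$$b\le C\varepsilon^{3/2}e^{-(t-T)/8}+8\mu^3.$$

On $[T_1,T_2]$, the inequality $b_t\le\varepsilon^2\Delta b+\mu^3$ then gives $b\le C\ell\mu^2$. As $a\le3$, the deposit formed during $[T,T_2]$ is everywhere at most

$$18\int_T^{T_2}b\,dt\le C(\varepsilon^{3/2}+\ell^2\mu)\le C\varepsilon^{3/2}.$$

Write (9) as $s_t=\varepsilon^2\Delta s-\mu s+\mu b+\sigma$. The maximum principle on $[T_1,T_2]$ gives

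$$s(T_2)\le3e^{1/2-2\ell}+C\ell\mu^2\le C\ell\mu^2\le\mu^{3/2}.$$

At most one unit of substrate is released in the rest of the round, so $b\le2$ there. Since $4\mu^{3/2}\le\mu/2$, comparison in the equation for $a$ gives

$$a\le\mu^{3/2}e^{-\mu(t-T_2)/2}.$$

In particular $a+b\le3$, and the gel cannot ignite by itself. Moreover $\int\|2a^2b\|_\infty\,dt\le4\mu^2$ over this period, which bounds both the further deposit and the loss of substrate.

The amount released after $T_2$ is $1-O(\mu^3T_2)=1-O(\ell\mu^2)$. The round therefore ends with $b=1+O(\ell\mu^2)$ and $a\le\mu^{3/2}$, so the gel is ready. The same bounds cover the last round, which has infinite duration.

**Step 4: the deposit.** By (5), (11) and Step 3,

$$\Pi_j=1+\varepsilon^2\Delta\tau+O(\varepsilon^{3/2}).$$

Equations (13) and (6) and Lemma 1 now give (4).

The error in (4), divided by $\varepsilon/h$, is $O(h+\varepsilon\lambda/h)$. For large $C_2$, the threshold $1-c_0\varepsilon/(2h)$ proves (i).

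For (ii), add the $K$ equations (4). Every $J_1^j$ is nonnegative, so the bisectors of different rounds cannot cancel. The relative error is $O(Kh+K\varepsilon\lambda/h)$, which is small under the stated condition. The threshold $K-c_0\varepsilon/(2h)$ is therefore valid. ∎

### 3.4. *Relation to the experiments and limitations*

Equation (3) shows that the solid missing from a bisector equals that in a completely empty strip of width

$$\frac{D_B}{2D_A\Lambda}\,\frac{\rho}{\rho+r}\,|p-q|,$$

to leading order. For small drops this is proportional to the distance between the sites, as reported in [de Lacy Costello, 2014].

Equation (5) shows that the substrate must be mobile. If $D_B=0$, nothing is released and the substrate is used up, the new deposit simply copies the old distribution. A reagent that only converts an existing solid can therefore change its colour but cannot draw new bisectors. This agrees with the colour-change mechanism of [de Lacy Costello *et al.*, 2012].

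In that study, six of the seven successful combinations that began with silver used a metal chloride second. The seventh used iron(III), for which either the nitrate or the chloride was allowed. These may be two-round relays, with surplus $\mathrm{Ag}^+$ as the second substrate and $\mathrm{Cl}^-$ as the second reagent. This is only a conjecture, and it does not explain why some chlorides failed.

The models omit nucleation thresholds, redissolution, electric fields and blocking of the gel. The theorems give bisectors that are depleted in solid, and do not assert that they are empty. The constants have not been evaluated for laboratory conditions.

The relay multiplies the dose by a factor of order $e^\Lambda$ in each round, so solubility would limit it to a few rounds in practice. The self-recharging gel avoids this, and its precursor load is only linear in $K$. However, it assumes equal diffusion coefficients. Although a diagram is written within time $2L/\varepsilon$, the stated sufficient conditions make each round last at least $\varepsilon^{-9}$. I have not optimised that exponent or identified specific chemicals that realise (2).

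## Conclusions

Within mass-action reaction–diffusion models, there is no limit to the number of permanent Voronoi diagrams that can be calculated in sequence in one gel. A single precipitation reaction suffices if its two reactants take turns as reagent and substrate. With autocatalysis and a slowly released substrate, one reagent at one dose suffices, and every round has the same error bound. Both results hold in three dimensions as well as in the plane. **Table 1** compares them with the two-diagram experiments. A three-round relay with distinguishable solids would be the most direct experimental test.

| Processor | Sequential diagrams | Input reagents | Dose | Resolution | Evidence |
|---|---|---|---|---|---|
| de Lacy Costello *et al.* [2012] | 2 | 2 | about 1–2 M | no bound given | experiment |
| Relay | any $K$ | 2 suffice | grows geometrically | $O(\ln\Lambda/\Lambda)$ | Theorem 1 |
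| Self-recharging gel | any $K$ | 1 | constant | $O(\varepsilon\ln(1/\varepsilon))$ | Theorem 2 |

**Table 1** Processors for sequential permanent Voronoi diagrams. Resolution refers to the layer formed in one round.
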